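# Virtual pullbacks compose without compatibility

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known functoriality theorems for virtual classes assume a compatible triple of obstruction theories. We show that this hypothesis is unnecessary: virtual pullbacks compose as soon as the K-theory classes of the obstruction theories add. This holds in integral Chow groups for arbitrary morphisms of Artin stacks, and in K-theory for morphisms of Deligne–Mumford type. The main tool is a Segre class for cones in higher linear stacks, which also gives Siebert's formula with no embedding, no global resolution and no Deligne–Mumford hypothesis. The Chow results extend to semi-perfect obstruction theories, where they give torus localization without a global virtual normal bundle.

## 1. Introduction

A *perfect obstruction theory* for $f:X\to Y$ is a map $E\to L_f$ whose cone lies in degrees $\le-2$, with $E$ perfect of Tor-amplitude $\ge-1$. Let $X\xrightarrow{f}Y\xrightarrow{g}B$ and $h=gf$ carry such theories $E_f,E_g,E_h$. Many comparisons of virtual classes are instances of the identity $h^!=f^!g^!$.

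### What was known

*Functoriality.* The identity was proved in increasing generality by Behrend–Fantechi [BF], Kim–Kresch–Pantev [KKP] and Manolache [Ma]. There are versions in K-theory [Q], in motivic Borel–Moore homology [AKLPR, App. B], and for semi-perfect theories [Le]. All assume compatibility. For perfect theories this means a distinguished triangle $f^*E_g\to E_h\to E_f$ mapping to the triangle of cotangent complexes. In derived geometry [Kh1], the triangle is supplied by a derived enhancement of the whole diagram.

*Siebert's formula.* Siebert [Si] expressed the virtual class of an embeddable space through $[E]$ and Fulton's canonical class. Thomas [Th] gave a K-theoretic analogue for quasi-projective schemes. Lu and Webb [LW] extended Siebert's formula to virtual pullbacks, for $f$ of Deligne–Mumford (DM) type and $E$ globally resolved. Their application to the splitting axiom still constructs a compatible triple.

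*Non-DM morphisms.* Aranha and Pstrągowski [AP] construct the intrinsic normal cone in general. They obtain a class in Kresch's integral Chow groups when $E$ has a global resolution. (Poma [Po] proposed a construction with a truncated cone, which we do not use.)

### What is new

**Theorem A.** *If $[E_h]=[E_f]+f^*[E_g]$ in $K_0(\mathrm{Perf}\,X)$, then $h^!=f^!g^!$ on Kresch's integral Chow groups. If $f$ and $g$ are of DM type, the same holds on Grothendieck groups of coherent sheaves.*

No map between the three complexes is assumed. For non-DM morphisms, the pullbacks are those of the next theorem. Write $X_V=X\times_YV$.

**Theorem B.** *Every morphism $f:X\to Y$ with $Y$ integral has a canonical Segre class $s(X/Y)\in\prod_jA_j(X)$ extending Fulton's canonical class. For any $f$ with a perfect obstruction theory $E$, there is a unique bivariant class $f^!$ such that*
$$f^![V]=\{c(E^\vee)^{-1}\cap s(X_V/V)\}_{\dim V+\operatorname{rk}E}$$
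*for all integral $V\to Y$. It is Manolache's pullback if $f$ is of DM type. It gives the class of [AP] if $E$ has a global resolution.*

The composite $f^!g^!$ is given by this formula even when $h$ has no perfect obstruction theory (Theorem 10).

**Theorem C.**

1. *The Chow pullback $f^!$ depends only on $f$ and the isomorphism class of the obstruction sheaf $H^1(E^\vee)$.*
2. *A semi-perfect obstruction theory [CL] has a canonical virtual tangent bundle, in the sense of a rank and Chern classes. Siebert's formula holds for it, and such pullbacks compose whenever these virtual bundles add.*
3. *Virtual torus localization holds for every equivariant semi-perfect theory on a separated complex DM stack.*

Kiem [Ki] proved (3) assuming that the virtual normal bundle exists globally as a two-term complex of vector bundles.

**Example.** In the splitting axiom for stable maps $u$ to a smooth variety $W$, the map $\mathcal M(W,\sigma)\to\mathcal M(W,\tau)$ is a base change of the diagonal of $W$. The normalization sequence gives
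$$[R\pi_*u^*T_W]_\sigma=[R\pi_*u^*T_W]_\tau-[\mathrm{ev}^*T_W].$$
By Theorem A, this identity alone proves the axiom, in Chow groups and in K-theory.

**Method.** Following Thomas [Th], we regard Segre classes as Laurent series in the equivariant parameter $t$ of the scaling action. An obstruction theory makes a normalized Segre series polynomial, and its constant term is the virtual class. Segre series do not compose. However, Vistoli's rational equivalence is homogeneous, so the error is divisible by $t$.

**Conventions.** Stacks are algebraic, of finite type over a field, and have affine stabilizers, so they are stratified by quotient stacks [Kr1]. The stabilizer condition can be dropped for the final target, provided one tests only on stacks with affine relative stabilizers over it. Chern classes are never used on that target.

Cones and deformation spaces may be higher Artin stacks. In Sections 3–5 we use only *cycles* on them, defined by smooth descent. Ranks are taken to be constant, since connected components can be treated separately. Complexes are pulled back in the derived sense.

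## 2. Operations and Chern classes

We use these properties of Kresch's groups [Kr1, Thm 2.1.12]: projective pushforward, flat pullback, excision, vanishing above the dimension, Chern classes of vector bundles, the projective bundle formula, Gysin maps, and homotopy invariance for vector bundle stacks.

An *operation* for $X\to Y$ is a family of maps $A_*(Y')\to A_*(X_{Y'})$, for all $Y'\to Y$, commuting with projective pushforward and flat pullback.

**Lemma 1.** *An operation is determined by its values on the classes $[V]$, for integral $V\to Y$. Conversely, maps $\theta:Z_*(Y')\to A_*(X_{Y'})$ define an operation if they commute with projective pushforward and flat pullback and kill principal divisors.*

*Proof.* The group $A_*(Y')$ is generated by classes $b_*(p^*)^{-1}[V]$, where $b:Y_1\to Y'$ is projective, $p:F\to Y_1$ is a vector bundle, and $V\subset F$ is integral. We must send such a class to $b_*(p^*)^{-1}\theta[V]$.

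Kresch's relations [Kr1, §2.1] come from rational equivalence in $F$, pullback along surjections of bundles, and restricted projective pushforward between stacks over $Y'$. The hypotheses show that each is respected. ∎

A *modification* is a projective birational morphism of integral stacks. Call a coherent sheaf on an integral stack *good* if it has Tor-dimension $\le1$ and its torsion-free quotient is locally free. Under dominant morphisms of integral stacks, good sheaves have no higher Tor and stay good.

**Lemma 2.** *Let $V$ be integral and $m\in\mathbb Z$. Fix finitely many objects and distinguished triangles in $D^-_{\rm coh}(V)$. After a modification, all their cohomology sheaves in degrees $\ge m$ are good, as are the kernels and images of the maps between them in the long exact sequences. These sheaves then commute with dominant pullback.*

*Proof.* A single sheaf becomes good after blowing up its first nonzero Fitting ideal, as in Raynaud–Gruson flattening. Indeed, a presentation matrix of generic rank $\rho$ then locally has a $\rho\times\rho$ minor dividing all the others. Cramer's rule gives both required properties.

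If $H^i(L)$ is good for $i>j$, then $\tau^{>j}L$ and $H^j(L)$ commute with dominant pullback. So we can make $H^j(L)$ good and continue downwards.

Given a map of good sheaves, make its cokernel good. Its image and kernel then have Tor-dimension $\le1$, commute with dominant pullback, and can be made good in turn. ∎

An operation for $\mathrm{id}_X$ is *central* if it commutes with every operation for every morphism of $X$-stacks. Chern classes of vector bundles are central. Indeed $c_1=(p^*)^{-1}0_*$ for a line bundle, and the other classes are built from this using projective bundles.

**Lemma 3.** *Let $\mathcal G$ be a class of integral $X$-stacks containing a modification of every integral $X$-stack. For $Z\in\mathcal G$ let $c_Z$ be a central operation on $Z$. Suppose $c_Z\cap[Z']=c_{Z'}\cap[Z']$ for every $X$-morphism $Z'\to Z$ in $\mathcal G$. Then there is a unique central operation on $X$ restricting to every $c_Z$.*

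*Proof.* Put $c\cap[V]=b_*(c_Z\cap[Z])$, where $b:Z\to V$ is a modification in $\mathcal G$. This is independent of $b$, since two modifications are dominated by a third. By hypothesis it equals $c_{Z_1}\cap[V]$ whenever $V\to X$ factors through some $Z_1\in\mathcal G$.

The conditions of Lemma 1, and centrality, therefore hold over $Z$. They descend to $V$ by pushforward. For this, note that principal divisors on $V$ are pushed forward from $Z$, and that every cycle whose components dominate $V$ lifts along the base change of $b$. ∎

**Proposition 4.** *Every $\xi\in K_0(\mathrm{Perf}\,X)$ has central Chern classes. They are compatible with pullback, extend those of vector bundles, and satisfy $c(\xi+\xi')=c(\xi)c(\xi')$.*

*Proof.* First let $F$ be *two-term*, meaning perfect of amplitude $[-1,0]$. We adapt the approximation method of Totaro and Edidin–Graham.

The total space of $F^{\oplus n}$ is a vector bundle stack carrying a tautological map $\mathcal O^n\to F$. Let $U_n$ be the open locus where this map is surjective on $H^0$. The fibrewise codimension of its complement tends to infinity with $n$. Hence, for fixed $X'\to X$ and $j$, and for $n\gg0$, pullback is an isomorphism
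$$A_j(X')\cong A_{j+n\operatorname{rk}F}(X'\times_XU_n).$$

On $U_n$ the fibre $K$ of $\mathcal O^n\to F$ is a vector bundle. Put $c(F)=c(K)^{-1}$. Any two such maps give the same answer, because the fibre of their sum is an extension of a trivial bundle by either fibre. Thus $c(F)$ is a well-defined central operation.

Let $F'\to F\to F''$ be a triangle of two-term complexes. After such pullbacks, choose $\mathcal O^n\to F'$ and $\mathcal O^m\to F$ surjective on $H^0$. The fibres of $\mathcal O^n\to F'$, $\mathcal O^{n+m}\to F$ and $\mathcal O^m\to F''$ form a short exact sequence. So $c(F)=c(F')c(F'')$.

Now let $E$ be any perfect complex. When all $H^i(E_Z)$ are good, put
$$c_Z(E)=\prod_ic(H^i(E_Z))^{(-1)^i}.$$
This agrees with the first definition for two-term $E$. By Lemma 2, it is multiplicative on any given triangle after a further modification.

For $Z'\to Z$, the complex $E_{Z'}$ is an iterated extension of shifts of the two-term complexes $H^i(E_Z)|_{Z'}$. Modifying $Z'$ and pushing forward gives $c_Z(E)\cap[Z']=c_{Z'}(E)\cap[Z']$. Lemma 3 now defines $c(E)$, and multiplicativity is checked on modifications. ∎

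A *virtual bundle* $\xi$ on $X$ is an integer $\operatorname{rk}\xi$ together with central operations $c_i(\xi)$ of codimension $i$, with $c_0=1$. Virtual bundles form a group, by adding ranks and multiplying total Chern classes. By Proposition 4, this group receives a homomorphism from $K_0(\mathrm{Perf}\,X)$. Put
$$e_t(\xi)=\sum_ic_i(\xi)\,t^{\operatorname{rk}\xi-i},$$
acting on $A_*(X)((t^{-1}))$. If $e_t(\xi)$ is a polynomial, write $e(\xi)$ for its constant term.

## 3. The Segre class of a cone

For $L\in D^-_{\rm coh}(X)$, let $\mathfrak N(L)$ be the higher Artin stack $S\mapsto\operatorname{Map}(L_S,\mathcal O_S[1])$; see [AP]. If $L$ is locally a complex $K^\bullet$ of free modules, an atlas is
$$\operatorname{Spec}\operatorname{Sym}\operatorname{coker}(K^{-2}\to K^{-1}).$$
We use two standard facts.

- Call $L'\to L$ an *obstruction map* if its cone lies in degrees $\le-2$. It induces a closed embedding $\mathfrak N(L)\subset\mathfrak N(L')$.
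- Let $L'\to L\to P$ be a triangle with $P$ perfect of Tor-amplitude $\ge-1$. Then $\mathfrak N(L)\to\mathfrak N(L')$ is a torsor under $\mathfrak N(P)$. In particular, it is smooth and surjective with irreducible fibres.

A *cone* is an integral closed substack of $\mathfrak N(L)$ invariant under scaling. A *conic cycle* is an integer combination of cones.

Let $t$ be the first Chern class of the weight-one character of $\mathbb G_m$. A conic cycle $\gamma$ in a vector bundle $N\to Z$ has an equivariant class
$$[\gamma]_t\in A_*([N/\mathbb G_m])=A_*(Z)[t],$$
whose constant term is $0_N^!\gamma$.

Call an integral $Z\to X$ *good for $L$* if $H^i(L_Z)$ is good for all $i\ge-1$. For such $Z$ put
$$P=\tau^{\ge0}L_Z,\qquad N=(H^{-1}(L_Z)/\text{torsion})^\vee,\qquad T_Z=[P^\vee]-[N].$$
The complex $P$ is perfect of Tor-amplitude $\ge-1$, so we get a smooth map
$$\pi:\mathfrak N(L_Z)\to\mathfrak N(\tau^{\le-1}L_Z)=\operatorname{Spec}\operatorname{Sym}H^{-1}(L_Z)\ \supset N.$$
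Over a dense open subset of $Z$, the target equals $N$ and $P$ has locally free cohomology. There $\pi$ is a higher gerbe, so it induces bijections on closed substacks and on their rational functions.

Let $W\subset\mathfrak N(L)$ be a cone. Its image in $X$ is closed, being its preimage under the zero section. Choose a modification $b:Z\to X$ of that image which is good for $L$. The strict transform of $W$ is $\pi^{-1}(C)$ for a unique cone $C\subset N$ dominating $Z$: this holds over a dense open subset, and both stacks are integral.

**Definition.** The *Segre series* of $W$ is
$$S(W)=b_*\big(e_t(T_Z)\cap[C]_t\big)\in A_*(X)((t^{-1})).$$
It has the form $\sum_js_j(W)\,t^{j-\dim W}$ with $s_j(W)\in A_j(X)$. The *Segre class* is $s(W)=\sum_j s_j(W)$. We extend both linearly.

Computing with cones on modifications is an idea used by Chang and Li [CL]. For $C\subset N$, the series $e_t(N)^{-1}[C]_t$ gives Fulton's Segre class. To see this, restrict to the open substack $\mathbb P(N\oplus1)$ of $[(N\oplus1)/\mathbb G_m]$ and push forward.

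For a function $\varphi$ and an integral $W$, put $\varphi\cdot[W]=\operatorname{div}(\varphi|_W)$, or $0$ if $\varphi|_W=0$. Write $\varphi^!$ for the induced Gysin map.

**Proposition 5.** *The series $S(W)$ is independent of $Z$, and has the following properties.*

- (a) *$S$ is unchanged under the embeddings given by obstruction maps.*
- (b) *$S$ commutes with projective pushforward in $X$.*
- (c) *Let $L'\to L\to Q$ be a triangle with $Q$ perfect of Tor-amplitude $\ge-1$, and let $\rho:\mathfrak N(L)\to\mathfrak N(L')$ be the projection. Then $S(\rho^*\gamma)=e_t(Q^\vee)S(\gamma)$.*
- (d) *If $Z$ is good for $L$, $Z'\to Z$ is arbitrary, and $\gamma$ is a conic cycle on $N_{Z'}$, then $S(\pi^*\gamma)=e_t(T_Z)[\gamma]_t$.*
- (e) *$S$ commutes with flat pullback in $X$. For $\varphi:X\to\mathbb A^1$, we have $S(\varphi\cdot\gamma)=\varphi^!S(\gamma)$.*
- (f) *If $\psi$ is a nonzero rational function on $W$, homogeneous of degree $m$, then $S(\operatorname{div}\psi)=mt\,S(W)$.*

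*Proof.* The objects $P$, $N$ and $\pi$ commute with dominant pullback. So independence of $Z$ follows from the projection formula.

(b) Let $W'$ map onto $W$. Choose good modifications with a dominant projective map $Z'\to Z$. The map of strict transforms is a smooth base change of $C'\to C$, so the degrees agree. Apply the projection formula.

(a) Choose $Z$ good for both complexes. The complex $P$ is the same for both, and $N$ is a subbundle of the larger bundle $N'$. Passing to $N'$ multiplies $[C]_t$ by $e_t(N'/N)$ and divides $e_t(T_Z)$ by the same class.

(c) Choose $Z$ by applying Lemma 2 to the triangle. The sheaf
$$G=\ker\big(H^{-1}(Q_Z)\to H^0(L'_Z)\big)$$
is good and torsion-free, hence locally free. The exact sequence $0\to H^{-1}(L'_Z)\to H^{-1}(L_Z)\to G\to0$ gives
$$0\to G^\vee\to N\to N'\to0.$$
The rest of the long exact sequence gives $[P]=[P']+[Q]+[G]$. Hence $T_Z=T'_Z+[Q^\vee]$. The cone $C$ is the preimage of $C'$, so $[C]_t=[C']_t$.

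(d) Apply (c) to the pullback of $\tau^{\le-1}L_Z\to L_Z\to P$. Apply (a) to the pullback of $\tau^{\le-1}L_Z\to N^\vee[1]$. For the complex $N^\vee[1]$, the definition gives $S(\gamma)=e_t(N)^{-1}[\gamma]_t$.

(e), (f) Write $[W]=b_*\pi^*[C]$. The three operations on cycles commute with $b_*$ and $\pi^*$, and $\psi$ descends to $C$. By (b) and (d), we are reduced to the same statements for $[C]_t$. Those in (e) are standard. For (f), $\psi$ is a rational section of the line bundle on $[C/\mathbb G_m]$ with first Chern class $mt$. ∎

## 4. Virtual pullbacks

**Definition.** A virtual bundle $\xi$ is *admissible for $L$* if $e_t(-\xi)S(\gamma)$ is a polynomial in $t$ for every $X'\to X$ and every conic cycle $\gamma$ on $\mathfrak N(L_{X'})$. We denote its constant term by $0^!_\xi\gamma$. Thus
$$0^!_\xi[W]=\{c(\xi)^{-1}\cap s(W)\}_{\dim W+\operatorname{rk}\xi}.\tag{1}$$

**Lemma 6.**

- (a) *If $\xi$ is admissible and $Z$ is good, then $e_t(T_Z-\xi)$ is a polynomial. In the setting of Proposition 5(d),*
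$$0^!_\xi(\pi^*\gamma)=e(T_Z-\xi)\,0^!_N\gamma.\tag{2}$$
*Conversely, $\xi$ is admissible if every integral $X$-stack has a good modification on which $e_t(T_Z-\xi)$ is a polynomial.*
- (b) *If $E\to L$ is an obstruction map with $E$ perfect of Tor-amplitude $\ge-1$, then $[E^\vee]$ is admissible for $L$.*
- (c) *If $L'\to L\to L''$ is a triangle and $\xi',\xi''$ are admissible for $L',L''$, then $\xi'+\xi''$ is admissible for $L$.*

*Proof.* (a) For integral $V\to Z$, take $\gamma=[N_V]$ in Proposition 5(d). This shows that $e_t(T_Z-\xi)\cap[V]$ is a polynomial, which suffices by Lemma 1. Formula (2) follows from Proposition 5(d), and the converse from the definition of $S$.

(b) For the complex $E$ itself, $T_Z=[E_Z^\vee]$. Apply (a) and Proposition 5(a).

(c) The split case follows from (a), because $T_Z$ is additive in direct sums.

In general, let $\delta:L''\to L'[1]$ be the connecting map, and let $\widetilde L$ be the fibre of $z\delta$ on $X\times\mathbb A^1_z$. This complex is the pullback of $L$ over $\mathbb G_m$, and is $L'\oplus L''$ over $0$. For a cone $W\subset\mathfrak N(L)$, let $\widetilde W$ be the closure of $W\times\mathbb G_m$ in $\mathfrak N(\widetilde L)$.

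The Gysin maps at $0$ and $1$ agree on $A_*(X\times\mathbb A^1)$. So Proposition 5(e) gives $S(W)=S(z\cdot[\widetilde W])$, and the split case applies. The same argument works after any base change. ∎

### Specialization

We recall the following from [AP]. A finite type morphism $f:X\to Y$ of higher Artin stacks has a closed normal cone $\mathfrak C_f=\mathfrak C_{X/Y}\subset\mathfrak N(L_f)$. It also has a flat deformation space $M_f\to\mathbb A^1$, equal to $Y\times\mathbb G_m$ over $\mathbb G_m$ and to $\mathfrak C_f$ over $0$. There is a map $X\times\mathbb A^1\to M_f$ which is $f$ over $\mathbb G_m$ and the vertex over $0$.

A *chart* for $f$ is a closed embedding of schemes $U\subset R$ with compatible smooth maps to $X$ and $Y$. The classical normal sheaves, normal cones and deformation spaces of charts form smooth covers of these stacks. The preimage of $\mathfrak C_f$ in $N_{U/R}$ is $C_{U/R}$.

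For $Y'\to Y$, define a map from cycles on $Y'$ to conic cycles on $\mathfrak N(L_f)\times_YY'$ by
$$\sigma_f[V]=[\mathfrak C_{X_V/V}].$$
This map preserves dimension and commutes with projective pushforward and flat pullback. The formula remains valid for nonreduced pure-dimensional $V$. These are identities of cycles, so they can be checked on charts, where they are classical [F, §§4.2, 5.2].

**Lemma 7.** *Let $f:X\to Y$ be a morphism with $Y$ an integral, possibly higher, stack. Let $\varphi:Y\to\mathbb A^1$ be dominant, with zero fibres $Y_0$ and $X_0$. Then there are cones $W_i\subset\mathfrak N(L_f|_{X_0})$ and integers $m_i$ with*
$$S(\sigma_f[Y_0])=\varphi^!S(\sigma_f[Y])+t\sum_im_iS(W_i).$$

*Proof.* We use Vistoli's rational equivalence in Kresch's canonical form [Kr2]. On the integral stack $M_f$ we have the function $\varphi$ and the deformation parameter $\tau$.

Each prime divisor $D\subset M_f$ carries a tame symbol $\partial_D\in k(D)^\times$. It is the norm, from the divisors over $D$ in the normalization, of
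$$\pm\,\varphi^{\operatorname{ord}\tau}/\tau^{\operatorname{ord}\varphi}.$$
Tame symbols commute with smooth pullback and satisfy $\sum_D\operatorname{div}\partial_D=0$ [R, §3]. So both the definition and this identity descend from charts.

The divisors not contained in $\{\varphi=0\}$ contribute $\varphi\cdot[\mathfrak C_f]$. Those not contained in $\{\tau=0\}$ contribute $-\sigma_f[Y_0]$. The remaining divisors are the components $W_i$ of $\mathfrak C_f$ lying over $X_0$. Hence
$$\sigma_f[Y_0]=\varphi\cdot[\mathfrak C_f]+\sum_i\operatorname{div}\partial_{W_i}.$$

On a chart, the scaling action extends to the deformation space. It fixes $\varphi$ and gives $\tau$ degree $-1$. Thus $\partial_{W_i}$ is homogeneous of degree $m_i=\operatorname{ord}_{W_i}\varphi$. Apply Proposition 5(e) and (f). ∎

**Theorem 8.** *If $\xi$ is admissible for $L_f$, there is a unique operation $f^!_\xi$ with $f^!_\xi[V]=0^!_\xi\sigma_f[V]$ for all integral $V\to Y$.*

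*Proof.* We check the conditions of Lemma 1. Both $\sigma_f$ and $0^!_\xi$ commute with projective pushforward and flat pullback.

Let $\varphi$ be a rational function on $V$ with nonzero divisor. After a modification, it is a dominant morphism $V\to\mathbb P^1$. Apply Lemma 7 at $0$ and at $\infty$, multiply by $e_t(-\xi)$, and take constant terms. By admissibility, the terms $t\,e_t(-\xi)S(W_i)$ contribute nothing.

Therefore $0^!_\xi\sigma_f[V_0]$ and $0^!_\xi\sigma_f[V_\infty]$ both equal $c_1(\varphi^*\mathcal O(1))\cap0^!_\xi\sigma_f[V]$ in $A_*(X_V)$. ∎

By Proposition 5(a), the formation of $f^!_\xi$ commutes with base change.

## 5. Composition

Let $\xi$ be admissible for $L_f$ and $\eta$ for $L_g$. We also write $\eta$ for $f^*\eta$.

**Lemma 9.** *For a cone $W\subset\mathfrak N(L_g)$, regard $\sigma_f[W]$ as a conic cycle on $\mathfrak N(L_f\oplus f^*L_g)$ over $X$. Then*
$$f^!_\xi\,0^!_\eta[W]=0^!_{\xi+\eta}\,\sigma_f[W].$$

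*Proof.* Both sides commute with projective pushforward. So we may base change to a stack $Z$ that is good for $L_g$ and assume $W=\pi^{-1}(C)$ with $C\subset N$.

By (2) and centrality, the left side is
$$e(T_Z-\eta)\,0^!_N f^!_\xi[C].$$
We have $\sigma_f[W]=(1\times\pi)^*\sigma_f[C]$. Proposition 5(a) and (c) give
$$e_t(-\xi-\eta)S(\sigma_f[W])=e_t(T_Z-\eta)\cdot e_t(N-\xi)S(\sigma_f[C]).$$
Both factors on the right are polynomials, by Lemma 6. So the right side of the lemma is
$$e(T_Z-\eta)\,0^!_{\xi-N}\sigma_f[C].$$

Each component $\Gamma$ of $\sigma_f[C]$ lies in $\mathfrak N(L_f)\times_YN$ and is invariant under both scalings. It suffices to prove
$$0^!_{\xi-N}[\Gamma]=0^!_N\,0^!_\xi[\Gamma].$$
Here $\Gamma$ is a cone over $X_Z$ on the left, and a cone over $X\times_YN$ on the right.

Choose a modification $b':Z'\to X_Z$ of the image of $\Gamma$ that is good for $L_f$, with associated data $\pi',N',T'$. The strict transform of $\Gamma$ is $(\pi'\times1)^{-1}(C')$ for some $C'\subset N'\oplus N$. Apply (2) over $Z'$ on the left and over $N_{Z'}$ on the right. Both sides equal
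$$b'_*\big(e(T'-\xi)\,0^!_{N'\oplus N}[C']\big).\qquad∎$$

**Theorem 10.** *The virtual bundle $\xi+\eta$ is admissible for $L_h$, and*
$$h^!_{\xi+\eta}=f^!_\xi\circ g^!_\eta.$$

*Proof.* Admissibility follows from Lemma 6(c), applied to $f^*L_g\to L_h\to L_f$. By Lemma 1 and base change, we may assume $B$ is integral and evaluate on $[B]$. Put $\mathfrak C=\mathfrak C_g$, and let $X\to\mathfrak C$ be $f$ followed by the vertex.

*Step 1: the normal cone of $X\to\mathfrak C$.* Let $\mathbf V\to Y$ be the derived linear stack defined by the same formula as $\mathfrak N(L_g)$. Its relative cotangent complex is the pullback of $L_g[-1]$, so its zero section has cotangent complex $L_g$. The projection to $Y$ then gives a splitting
$$L_{X/\mathbf V}=L_f\oplus f^*L_g.$$
Since $\mathfrak C\to\mathbf V$ is a closed embedding, the natural map
$$L_f\oplus f^*L_g\to L_{X/\mathfrak C}\tag{3}$$
is an obstruction map. In particular, $\xi+\eta$ is admissible for $L_{X/\mathfrak C}$.

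We claim that under (3),
$$[\mathfrak C_{X/\mathfrak C}]=\sigma_f[\mathfrak C].\tag{4}$$
Take an affine chart $U\subset R$ for $f$, with ideal $I$. A free resolution of $L_g|_R$ gives a linear atlas of $\mathbf V_R$. The preimage of $\mathfrak C$ in this atlas is $C=\operatorname{Spec}\bigoplus_bD_b$, where $D$ is a graded algebra generated by $D_1$ over $D_0=\mathcal O_R$.

In the resulting atlas of $\mathfrak N(L_f\oplus f^*L_g)$, the two sides of (4) are the normal cones of $U\subset C$ and of $U\times_RC\subset C$. Both are the closed subscheme
$$\operatorname{Spec}\bigoplus_{a,b}I^aD_b/I^{a+1}D_b.$$
This proves (4). By Lemma 9,
$$f^!_\xi g^!_\eta[B]=0^!_{\xi+\eta}[\mathfrak C_{X/\mathfrak C}].\tag{5}$$

*Step 2: deformation.* As in [KKP], consider
$$\kappa:X\times\mathbb A^1\to Y\times\mathbb A^1\to M_g.$$
Its source and target are flat over $\mathbb A^1$, so $L_\kappa|_{X\times0}=L_{X/\mathfrak C}$.

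Over $\mathbb G_m$ we have $\kappa=h\times\mathrm{id}$. So the Gysin restriction of $S(\mathfrak C_\kappa)$ at $1$ is $S(\mathfrak C_h)$. Its restriction at $0$ is therefore also $S(\mathfrak C_h)$. Lemma 7, applied to $\kappa$, gives
$$S(\mathfrak C_{X/\mathfrak C})=S(\mathfrak C_h)+t\sum_im_iS(W_i),\qquad W_i\subset\mathfrak N(L_{X/\mathfrak C}).$$

Multiply by $e_t(-\xi-\eta)$ and take constant terms. By Step 1, the last sum contributes nothing. By (5), the result is $f^!_\xi g^!_\eta[B]=h^!_{\xi+\eta}[B]$. ∎

The classical proofs use the compatible triple to give $\kappa$ an obstruction theory. Here $\kappa$ needs none, because Segre series are defined without one.

**Example.** Only the constant terms agree in general. Take $\{0\}\subset\{xy=0\}\subset\mathbb A^2$, equivariantly with weights $a,b$, and the obstruction theories given by the equations. Then
$$e_t(-\xi)S(\mathfrak C_f)=2t+a+b,\qquad e_t(-\xi-\eta)S(\mathfrak C_h)=t+a+b.$$

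## 6. Perfect and semi-perfect obstruction theories

### Proof of Theorem B and the Chow part of Theorem A

Put $s(X/Y)=s(\mathfrak C_f)$. Suppose $X$ is closed in some $R$ that is smooth and representable over $Y$. Proposition 5(c), applied to $L_f\to L_{X/R}\to\Omega_{R/Y}[1]$, gives
$$s(X/Y)=c(T_{R/Y})\cap s(C_{X/R}),$$
which is Fulton's class.

Given $E$, put $\xi=[E^\vee]$ and $f^!=f^!_\xi$. This is defined by Lemma 6(b), and Siebert's formula is (1). Theorem 10 now gives the Chow part of Theorem A. It shows that equality of ranks and Chern classes already suffices.

Suppose $f$ is of DM type, and let $p:\mathfrak N(E)\to X$ be the vector bundle stack. For the complex $E$ we have $T_Z=\xi$. So for any cone $W\subset\mathfrak N(E)$,
$$p^*0^!_\xi[W]=p^*b_*0_N^![C]=b_*\pi^*[C]=[W].$$
Hence $f^![V]=(p^*)^{-1}[\mathfrak C_{X_V/V}]$. By Lemma 1, $f^!$ is Manolache's pullback.

Suppose instead that $E$ has a global resolution. Put $E_1=(E^{-1})^\vee$, and let $C\subset E_1$ be the preimage of $\mathfrak C_f$. Proposition 5(c), applied to $E\to E^{-1}[1]$, gives $e_t(-\xi)S(\mathfrak C_f)=[C]_t$. So $f^![Y]=0^!_{E_1}[C]$, which is the class of [AP].

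Finally, apply Theorem 10 to the two ways around a cartesian square. This shows that virtual pullbacks commute with each other. In particular they commute with Gysin maps, so they are bivariant. ∎

### Proof of Theorem C(1) and (2)

A *semi-perfect theory* for a complex $L$ consists of:

- a smooth cover $\{X_\alpha\}$ of $X$;
- obstruction maps $E_\alpha\to L|_{X_\alpha}$, with the $E_\alpha$ perfect of Tor-amplitude $\ge-1$ and of the same rank;
- a coherent sheaf $\mathrm{Ob}$ on $X$, with isomorphisms $H^1(E_\alpha^\vee)\cong\mathrm{Ob}|_{X_\alpha}$.

We require that, at each $\bar k$-point $x$, the induced injection $\operatorname{Ext}^1(L_x,\bar k)\to\mathrm{Ob}(x)$ be independent of the lift of $x$ to the cover.

The theories of [CL] satisfy this requirement, because every element of $\operatorname{Ext}^1(L_x,\bar k)$ is the obstruction to an infinitesimal lifting problem.

Let $Z$ be good for $L$. Then $\mathcal Hom(\mathrm{Ob}_Z,\mathcal O_Z)$, with $\mathrm{Ob}_Z$ the ordinary pullback, is locally $H^{-1}(E_{\alpha,Z})$. It is locally free, because $E_\alpha$ and $P=\tau^{\ge0}E_{\alpha,Z}$ both have Tor-amplitude $\ge-1$. Call this bundle $Q_Z^\vee$, and put
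$$\xi_Z=[P^\vee]-[Q_Z].$$

The local surjections $Q_Z^\vee\to N^\vee$ agree at all $\bar k$-points of a dense open subset. Since $Z$ is reduced, they glue. Thus $N$ is a subbundle of $Q_Z$, and
$$T_Z-\xi_Z=[Q_Z/N].\tag{6}$$

Let $Z'\to Z$ be any morphism of good stacks. Pulling back the local triangles $Q_Z^\vee[1]\to E_{\alpha,Z}\to P$ gives exact sequences
$$0\to Q_Z^\vee|_{Z'}\to Q_{Z'}^\vee\to H^{-1}(P|_{Z'})\to0.$$
These glue. The first arrow is the base change map for $\mathcal Hom(\mathrm{Ob},\mathcal O)$. The second is the composite of the global maps $Q_{Z'}^\vee\to N'^\vee\to H^{-1}(P|_{Z'})$.

Since $\tau^{\ge0}(P|_{Z'})=P'$, we get $\xi_Z|_{Z'}=\xi_{Z'}$. By Lemma 3, the $\xi_Z$ define a virtual bundle $\xi$ on $X$, which we call the *virtual tangent bundle*. It is admissible by (6) and Lemma 6(a). So Theorems 8 and 10 apply.

By (2) and (6), $0^!_\xi[W]=b_*0^!_{Q_Z}[C]$. This is Chang and Li's Gysin map, which proves C(2).

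The construction of $\xi$ uses only $L$ and $\mathrm{Ob}$. For a global theory $E$ it gives $\xi_Z=[E_Z^\vee]$. This proves C(1). ∎

## 7. Theorem A in K-theory

Let $G(-)$ be the Grothendieck group of coherent sheaves, and let all morphisms be of DM type. Qu [Q] defines $f^!=0^!_E\circ\sigma_f$. Here $\sigma_f:G(Y)\to G(\mathfrak C_f)$ is specialization, and $0^!_E$ is derived restriction to the zero section of $\mathfrak N(E)$. We replace Segre series by Hilbert series, extending [Th].

Let $L\in D^{\le0}_{\rm coh}(X)$, and let $p:\mathfrak N(L)\to X$ be the projection. For a $\mathbb G_m$-equivariant coherent sheaf $\mathcal F$ on $\mathfrak N(L)$, put
$$\chi(\mathcal F)=\sum_n[(Rp_*\mathcal F)_n]\,q^n\in G(X)((q)).$$
Locally $\mathfrak N(L)=[C/K]$, for an affine cone $C$ and a vector bundle $K$. Then $Rp_*\mathcal F$ is computed by the normalized bar complex, whose terms are
$$\Gamma(C,\mathcal F)\otimes(\operatorname{Sym}^{>0}K^\vee)^{\otimes j}.$$
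Each weight piece is therefore bounded and coherent, and vanishes for $n\ll0$. So $\chi$ is well defined. It commutes with closed embeddings of such stacks, and with derived restriction to the zero locus of a function on $X$.

For two-term $E$, the weight pieces of $Rp_*\mathcal O$ are perfect and commute with base change. They define an invertible series
$$\chi_E\in1+qK_0(\mathrm{Perf}\,X)[[q]].$$

**Lemma 11.** *For $\beta\in G^{\mathbb G_m}(\mathfrak N(E))$ we have $\chi(\beta)=\chi_E\cdot0^!_E\beta$. The action of $\chi_E$ on $G(X)((q))$ depends only on $[E]\in K_0(\mathrm{Perf}\,X)$.*

*Proof.* We first show that $p^*:G(X)[q^{\pm1}]\to G^{\mathbb G_m}(\mathfrak N(E))$ is surjective. By localization and noetherian induction, we may assume $E$ has locally free cohomology. Then $\mathfrak N(E)$ is a unipotent gerbe over a vector bundle, so its coherent sheaves are filtered by pullbacks from that bundle. Homotopy invariance [Kh2] gives surjectivity. The first claim now follows from the projection formula.

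The operator $\chi_E$ is multiplicative in direct sums. It is then multiplicative on triangles of two-term complexes, by the deformation used in Lemma 6(c).

An equality $[E]=[E']$ involves finitely many triangles of perfect complexes. On a modification $Z$ as in Lemma 2, the rule
$$K\mapsto\prod_i\chi_{H^i(K_Z)}^{(-1)^i}$$
is multiplicative on these triangles. It equals $\chi_K$ when $K$ is two-term. Hence $\chi_E=\chi_{E'}$ on $G(Z)((q))$. By noetherian induction, $G(X)$ is generated by pushforwards from such modifications of integral closed substacks. ∎

Now let $\alpha\in G(B)$. Extend its pullback to $B\times\mathbb G_m$ to a class $\widetilde\alpha\in G(M_g)$. With $\kappa$ as in Theorem 10, lift $\sigma_\kappa\widetilde\alpha$ to a class
$$\beta\in G^{\mathbb G_m}(\mathfrak N(L_\kappa)).$$
A lift exists because pullback along a $\mathbb G_m$-torsor is surjective on $G$.

Let $\beta_0,\beta_1$ be the derived restrictions of $\beta$ over $0,1\in\mathbb A^1$. Specialization commutes with such restrictions [Q, §2]. So the underlying nonequivariant classes of $\beta_0$ and $\beta_1$ are $\sigma_{X/\mathfrak C}(\sigma_g\alpha)$ and $\sigma_h\alpha$.

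The map $X\to\mathfrak C$ has the split obstruction theory $E'=E_f\oplus f^*E_g$, by (3). Qu's functoriality theorem for this split triple [Q, §2.4] gives
$$(0^!_{E'}\beta_0)|_{q=1}=f^!g^!\alpha.$$
By definition,
$$(0^!_{E_h}\beta_1)|_{q=1}=h^!\alpha.$$

Restriction at $0$ and at $1$ agree on $G(X\times\mathbb A^1)$, so $\chi(\beta_0)=\chi(\beta_1)$. Since $[E']=[E_h]$, Lemma 11 gives $0^!_{E'}\beta_0=0^!_{E_h}\beta_1$ in $G(X)[q^{\pm1}]$. Setting $q=1$ completes the proof of Theorem A. ∎

## 8. Torus localization

We now use rational coefficients, for which Sections 2–6 hold verbatim.

Let $X$ be a separated complex DM stack with a $\mathbb G_m$-action. Suppose $[X/\mathbb G_m]\to B\mathbb G_m$ has a semi-perfect theory, with virtual tangent bundle $\xi$. After replacing $\mathbb G_m$ by a finite cover, the fixed substack $F$ gives a closed embedding
$$\iota:F\times B\mathbb G_m\to[X/\mathbb G_m].$$
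Let $\lambda$ be the standard character of this group, and put $u=c_1(\lambda)$.

On $F$, the cotangent complex, the local theories and $\mathrm{Ob}$ split by weight. Section 6, applied to each weight $w$, gives virtual bundles $\xi_w$ on $F$ with
$$e_t(\iota^*\xi)=\prod_we_{t+wu}(\xi_w).$$
The fixed part is the induced semi-perfect theory on $F$ [Ki, Lemma 4.2]. So $\xi_0$ is the virtual tangent bundle of $F$. The precise form of Theorem C(3) is the following.

**Theorem 12.** *Put $e(N^{\rm vir})=\prod_{w\ne0}e_{wu}(\xi_w)$. Then*
$$[X]^{\rm vir}=\iota_*\frac{[F]^{\rm vir}}{e(N^{\rm vir})}\qquad\text{in }A_*^{\mathbb G_m}(X)_{\mathbb Q}[u^{-1}].$$

*Proof.* We begin with a finiteness statement. Let $H$ be a separated DM stack. Let $\zeta$ be either a K-theory class on $H$ or a virtual bundle built as in Section 6. We claim that the operations $c_i(\pm\zeta)$ vanish for $i\gg0$.

By Chow's lemma [LMB, §16.6] and Lemma 2, there is a projective surjection $H'\to H$ from a quasi-projective scheme on which $\zeta$ is a difference of vector bundles. The claim holds on $H'$ by the splitting principle, since first Chern classes of line bundles on quasi-projective schemes are nilpotent operations. It descends to $H$, because pushforward along every base change of $H'\to H$ is rationally surjective.

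In particular, $e(N^{\rm vir})^{\pm1}$ are Laurent polynomials in $u$.

We follow the strategy of [CKL], with an admissible virtual bundle in place of their global resolution. The conormal sheaf of $F$ has only nonzero weights. So for $Z$ good for $L_\iota$,
$$T_Z=-\sum_{w\ne0}[N_w\otimes\lambda^w],$$
where $N_w^\vee$ is a locally free quotient of a weight piece of that sheaf.

Each $N_w$ is pulled back from one of finitely many Grassmannians over $F$. By the claim, $c_i(-N_w)=0$ beyond a bound independent of $Z$.

Put $D=\bigoplus_w(\lambda^w)^{\oplus n}$, summed over all nonzero weights occurring in $\xi$ or in the $T_Z$. For $n\gg0$, all the series $e_t(T_Z+D)$ are polynomials, and so is $e_t(D+\xi_0-\iota^*\xi)$. By Lemma 6(a), $-D$ is admissible for $L_\iota$. Theorem 10 then gives
$$\iota^!_{-D}[X]^{\rm vir}=\Big(e_t(D+\xi_0-\iota^*\xi)\cdot e_t(-\xi_0)S(\mathfrak C_F)\Big)\Big|_{t=0}=\frac{e(D)}{e(N^{\rm vir})}\,[F]^{\rm vir}.$$

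If $V$ maps into $F\times B\mathbb G_m$, then $\sigma_\iota[V]$ is the zero section. Hence $\iota^!_{-D}\iota_*=e(D)$, which is invertible once $u$ is inverted.

By the concentration theorem [Kr1, §5.3], $[X]^{\rm vir}=\iota_*\alpha$ for some $\alpha$ after inverting $u$. Applying $\iota^!_{-D}$ gives $\alpha=[F]^{\rm vir}/e(N^{\rm vir})$. ∎
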